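\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LI}{\mathcal{L}_I}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\opsi}{\overline{\psi}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
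\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\noindent{\LARGE\bf A Short Construction of Equilibrium States for Interacting Dirac Fields\par}

\vspace*{0.3cm}
\noindent{\large\bf The Adiabatic Limit from the Smoothness of the Fermi Factor}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\ \
We give a short proof of Galanda's theorem that the interacting Dirac field on Minkowski spacetime has equilibrium states at every perturbative order, and that these converge when the space cutoff is removed. Written as a function of the Dirac Hamiltonian, the Fermi factor is smooth in the momentum. The elementary proof of the Riemann--Lebesgue lemma then shows that every connected graph decays faster than any power. This one estimate covers the massive and massless thermal states and the massive ground state, and it uses no contour deformation, no expansion of the Fermi factor and no power counting. As a complement, we show that for the massless ground state the limit exists for decaying external potentials and fails for a mass term.

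\section{Introduction}
A quantum system with finitely many levels is in equilibrium at inverse temperature $\beta$ when its density matrix is proportional to $e^{-\beta H}$. A field in infinite space has no such density matrix. What survives is the Kubo--Martin--Schwinger (KMS) condition on the correlation functions and, at $\beta=\infty$, the positivity of the energy. Araki \cite{Ar} determined how a KMS state of a $C^*$-dynamical system changes under a bounded perturbation of the dynamics.

Fredenhagen and Lindner \cite{FL} brought Araki's formula into perturbative quantum field theory. They switch the interaction on smoothly in time, restrict it in space by a cutoff $h$, and prove for the massive scalar field that the resulting states converge in the adiabatic limit $h\to1$. The massless scalar field was treated in \cite{DHP} and the Dirac field by Galanda \cite{Ga}. For fermions in a spatially compact external potential there are also non-perturbative results \cite{BFP}.

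The purpose of this paper is to simplify the proof of the main theorem of \cite{Ga}. We put $\jb{x}=1+|x|$ and state the result in short form. The precise statements are Theorems \ref{thm:cut}, \ref{thm:lim} and \ref{thm:vac}.

\begin{thm}\label{thm:main}
Let $\fA$ be the algebra of Wick polynomials of the free Dirac field of mass $m\geq0$, let $0<\beta\leq\infty$, and let
\[
V=\lambda\int\di^4x\,\chi(t)h(\bx)\LI,\qquad \LI=(\opsi\psi)^\kappa\quad\text{or}\quad\LI=(\opsi\slashed{P}(\bx)\psi)^\kappa,\qquad\kappa\in\mathbb{N}.
\]
Here $\chi$ is a switch-on function, $h\in C_0^\infty(\R^3,\R)$, and $P$ is smooth, real and polynomially bounded, together with its derivatives if $\kappa\geq2$. At each order in $\lambda$ the following holds.
\begin{enumerate}
\item[(i)] The interacting dynamics has an equilibrium state $\omega^{\beta,V}$ at inverse temperature $\beta$.
\item[(ii)] If $m>0$ or $\beta<\infty$, the free truncated functions are integrable over space and imaginary time, and $\omega^{\beta,V}$ converges to an equilibrium state as $h\to1$.
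\item[(iii)] If $m=0$ and $\beta=\infty$, the limit exists when $|P(\bx)|^\kappa\leq C\jb{\bx}^{-1}$ and, for $\kappa\geq2$, the derivatives of $P$ are bounded. It does not exist for $\LI=\opsi\psi$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) contain the main theorem of \cite{Ga} in its complete form, which consists of Theorems 3.1, 4.2 and 4.4 there. In that paper $P$ is assumed to be suitably bounded. We allow polynomial growth, and for $\kappa\geq2$ we take the bound to include the derivatives, because renormalized products differentiate $P$. The adiabatic limit of the massless ground state is left out of those theorems, although the summary \cite[Theorem 1.1]{Ga} does not mention the exception. Part (iii) shows that an exception is necessary. It is not used for (i) and (ii), and Remark \ref{rem:vac} compares it with a remark of \cite{Ga}.

The difficulty lies in the decay of the truncated functions. In \cite{Ga}, following \cite{FL}, the Fermi factor is expanded in a geometric series and each term is estimated by moving a contour past poles and branch cuts. Thermal and ground states, and massive and massless fields, are estimated separately. For $m=0$ the outcome is a factor $\jb{\bx}^{-3}$ per line, which is not integrable, so a further analysis of the graphs is needed.

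We keep the two frequency parts together in the matrix $(1+e^{-\beta H(\bp)})^{-1}$, where $H(\bp)$ is the Dirac Hamiltonian. Since $H(\bp)$ is a polynomial, this matrix is smooth in $\bp$ for $\beta<\infty$, whatever the mass. For $\beta=\infty$ it is smooth if $m>0$. The momentum integrand of a graph is therefore smooth, and it is rapidly decreasing by microcausality. Hence its Fourier transform decays faster than any power. This is all that the adiabatic limit requires, so we do not pursue exponential rates.

Several ingredients are borrowed. The formula for the state, its expansion in graphs, the cyclic rotation of the vertices and the use of the wave front set condition at large momenta come from \cite{FL}, and were adapted to fermions in \cite{Ga}. Expansions along complex time contours are standard \cite{LW,BDP}. The smoothness of the Fermi matrix expresses the absence of a zero Matsubara frequency, which is familiar in many-body theory \cite{Sa}. Dispersive decay in time was used in this framework in \cite{DFP}. Our proof of positivity rests on the Reeh--Schlieder property \cite{RS}. No result of \cite{Ga} is assumed, and from \cite{FL} we quote only the description of the dynamics.

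Section \ref{sec:set} fixes the framework. Section \ref{sec:cut} constructs the states with a space cutoff, and Section \ref{sec:lim} removes it. Appendix \ref{app:est} proves the estimates on graphs and Appendix \ref{app:lem} two auxiliary lemmata. Appendix \ref{app:vac} serves only for part (iii).

\section{The Dirac Field in Perturbative Algebraic Quantum Field Theory}\label{sec:set}
The material of this section is standard, see \cite{Du}. We set $\hbar=1$ and write $AB$ for the star product.

\subsection{Algebra of Wick Polynomials}
Let $\Phi$ be the column of the eight Hermitian fields $(\psi+\psi^*)/\sqrt2$ and $(\psi-\psi^*)/(i\sqrt2)$. The Dirac equation reads $i\partial_t\Phi=H(-i\nabla)\Phi$. The matrix $H(\bp)$ is Hermitian and affine in $\bp$, and it satisfies
\begin{equation}\label{eq:H}
H(\bp)^2=E(\bp)^2,\qquad E(\bp)=\sqrt{\bp^2+m^2},\qquad H(\bp)^T=-H(-\bp).
\end{equation}
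The algebra $\fA$ is spanned by the Wick monomials
\[
A=\int\di y\,f(y_1,\dots,y_d)\cdot\wick{\Phi(y_1)\otimes\dots\otimes\Phi(y_d)},
\]
which we order with respect to the free equilibrium state $\omega^\beta$. The kernel $f$ is an antisymmetric distribution of compact support. It is \emph{microcausal}: its wave front set has no covector in $\overline V_+^{\,d}\cup\overline V_-^{\,d}$, where $\overline V_\pm$ are the closed light cones. Even elements commute with all elements supported at spacelike separation from them.

Fourier transforms are taken with $e^{-ik^0y^0+i\mathbf{k}\by}$. By \cite[Section 8.1]{Ho}, there are a number $M$ and a conic neighbourhood $\Gamma$ of $(\overline V_+^{\,d}\cup\overline V_-^{\,d})\setminus\{0\}$ such that, for all $\alpha$ and $N$,
\begin{equation}\label{eq:bdd}
|\partial^\alpha\hat f(k)|\leq C_\alpha\jb{k}^M\ \text{ everywhere},\qquad|\partial^\alpha\hat f(k)|\leq C_{\alpha,N}\jb{k}^{-N}\ \text{ on }\Gamma.
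\end{equation}
We call a subset of $\fA$ \emph{bounded} if its elements have bounded degree, and their kernels are supported in a fixed compact set and satisfy \eqref{eq:bdd} uniformly. These kernels are then distributions of a fixed finite order, with uniform bounds. Integrals of $\fA$-valued functions are taken kernel by kernel.

\subsection{Free Dynamics and Equilibrium}
The translation $\tau_{t,\bx}$ sends $\Phi(y)$ to $\Phi(y+(t,\bx))$. The free dynamics is $\tau_t=\tau_{t,0}$, and $\delta$ is its generator. The state $\omega^\beta$ is quasifree, with
\[
\omega^\beta\big(\Phi(y)\Phi(y')^T\big)=\int\frac{\di^3\bp}{(2\pi)^3}\,e^{-i\bp(\by'-\by)}c(y'^0-y^0,\bp),\qquad c(\zeta,\bp)=e^{i\zeta H(\bp)}\vartheta(H(\bp)).
\]
Here $\vartheta(s)=(1+e^{-\beta s})^{-1}$, which for $\beta=\infty$ means the indicator function of $s>0$.

Let $A_1,\dots,A_n$ be monomials with kernels $f_1,\dots,f_n$, placed at the points $(z_j,\bx_j)$. A \emph{graph} $G$ is a pairing of all arguments of the kernels, in which each line $l$ joins an argument $y_l$ of a vertex $s(l)$ to an argument $y'_l$ of a vertex $r(l)>s(l)$. Put
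\[
\zeta_l=z_{r(l)}-z_{s(l)},\qquad\bxi_l=\bx_{r(l)}-\bx_{s(l)}.
\]
Let $L$ be the number of lines, and collect the line variables in $\zeta\in\C^L$ and $\bxi,\bp\in\R^{3L}$. For real times, Wick's theorem gives
\begin{gather}
\omega^\beta\big(\tau_{z_1,\bx_1}(A_1)\cdots\tau_{z_n,\bx_n}(A_n)\big)=\sum_G\pm F_G(z,\bx),\qquad F_G=\int\frac{\di\bp}{(2\pi)^{3L}}\,e^{-i\bp\bxi}a_G(\zeta,\bp),\label{eq:F}\\
a_G(\zeta,\bp)=\int\di y\,\di y'\,(f_1\otimes\dots\otimes f_n)\cdot\bigotimes_le^{-i\bp_l(\by_l'-\by_l)}c(\zeta_l+y_l'^0-y_l^0,\bp_l).\label{eq:a}
\end{gather}
The sign is the parity of the number of crossings of the pairing. The truncated function is the sum over the connected graphs.

We call a function \emph{regular} if it is continuous on the tube
\[
\cT_n=\{z\in\C^n:\ \Im z_1\leq\dots\leq\Im z_n\leq\Im z_1+\beta\}
\]
and analytic in its interior. A regular function is determined by its values at real points, as one sees by restricting it to complex lines through them. This remains true when some consecutive variables are kept real, since the restriction to such a face is a locally uniform limit of analytic functions.

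Statements about series in $\lambda$ refer to each coefficient. The exception is positivity: as in \cite{DF}, a series is $\geq0$ if it is the square of a real series. A \emph{state} is a normalized $\C[[\lambda]]$-linear functional $\rho$ on $\fA[[\lambda]]$ with $\rho(A^*A)\geq0$.

\begin{defn}
Let $\tau'$ be a dynamics with generator $\delta'$. A state $\rho$ is an equilibrium state at $\beta<\infty$ if the functions $\rho(\tau'_{t_1}(A_1)\cdots\tau'_{t_n}(A_n))$ have regular extensions $\Omega_{A_1\dots A_n}$ which satisfy the KMS condition
\begin{equation}\label{eq:KMS}
\Omega_{A_1\dots A_n}(z_1,\dots,z_n)=\Omega_{A_2\dots A_nA_1}(z_2,\dots,z_n,z_1+i\beta).
\end{equation}
It is an equilibrium state at $\beta=\infty$, or ground state, if $-i\rho(A^*\delta'A)\geq0$ for all $A$.
\end{defn}

\subsection{Introduction of the Interaction}
The switch-on function $\chi$ is smooth and real, vanishes for $t<-2\epsilon$ and equals $1$ for $t\geq-\epsilon$. We write $V=V_h$, and $\dot V_h$ for the same expression with $\dot\chi$ in place of $\chi$. Interacting fields are given by the Bogoliubov map $R_V(F)=-i\partial_sS(V)^{-1}S(V+sF)|_{s=0}$, where $S$ is the time-ordered exponential. We use two known facts.

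\medskip\noindent\textbf{Causal Wick expansion} \cite{EG,Du}. Let $F$ be a local monomial smeared with a test function $g_0$. The coefficient of $\lambda^j$ in $R_V(F)$ is a finite sum of terms
\begin{equation}\label{eq:wick}
\int\di y\;\mathsf r(y_1-y_0,\dots,y_j-y_0)\,g_0(y_0)g_1(y_1)\cdots g_j(y_j)\,\wick{B_0(y_0)\cdots B_j(y_j)}.
\end{equation}
The $B_i$ are monomials in $\Phi$, and $g_1,\dots,g_j$ are coupling functions of $V$, that is, $\chi h$ or $\chi hP_{\mu_1}\cdots P_{\mu_\kappa}$. The distributions $\mathsf r$ do not depend on the $g_i$ and are supported in $\overline V_-^{\,j}$. In particular $R_V(F)$ makes sense for $h=1$. The map $R_V$ preserves parity and commutes with the involution. If $V$ and $F$ are bilinear then, up to a constant, $R_V(F)$ is $F$ evaluated on the retarded solution of the classical field equation.

\medskip\noindent\textbf{The interacting dynamics} \cite[Section 3]{FL}. For an even self-adjoint $K\in\lambda\fA[[\lambda]]$ and real $s,t$, put
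\begin{equation}\label{eq:U}
U(s,t)=\sum_{v\geq0}\big(i(t-s)\big)^v\int_{0<\theta_1<\dots<\theta_v<1}\di\theta\;\tau_{s+\theta_1(t-s)}(K)\cdots\tau_{s+\theta_v(t-s)}(K).
\end{equation}
This Dyson series satisfies $U(r,s)U(s,t)=U(r,t)$, $U(s,t)^*=U(t,s)$ and $\tau_rU(s,t)=U(s+r,t+r)$. Hence
\[
\tau_t^K(A)=U(0,t)\tau_t(A)U(t,0)
\]
is a dynamics, with generator $\delta^K=\delta+i[K,\cdot\,]$. For $K=K_h:=-R_{V_h}(\dot V_h)$ it is the interacting dynamics: $\tau_t^KR_V(F)=R_V(\tau_tF)$ whenever $F$ and $\tau_tF$ are supported at times later than $-\epsilon$. The reason is that, by causal factorization, $Y(t)=\tau_{-t}R_V(\tau_tF)=R_{\tau_{-t}V}(F)$ solves $\dot Y=i[\tau_{-t}(K),Y]$. Since $V$ is even, this holds for fermions as it does for bosons.

The adiabatic limit in \cite{Ga} is formulated with the generator $K'_h:=-R_{V_1}(\dot V_h)$. We treat $K_h$ and $K_h'$ together.

\section{Equilibrium States for Spatially Compact Interactions}\label{sec:cut}
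In this section $m\geq0$ and $0<\beta\leq\infty$ are arbitrary. For $\beta<\infty$, a \emph{rotation} of a graph moves its first vertex to the last place and adds $i\beta$ to the time of that vertex.

\begin{prop}\label{prop:time}
Each $F_G$ extends to a regular function of $z\in\cT_n$. For $\beta<\infty$, a rotation changes neither $F_G$ nor its sign in \eqref{eq:F}. Moreover
\[
|F_G(z,0)|\leq C\prod_l\jb{\zeta_l}^{-3/2}.
\]
\end{prop}
\begin{proof}
See Appendix \ref{app:est}.
\end{proof}

\begin{thm}\label{thm:cut}
Let $K\in\lambda\fA[[\lambda]]$ be even and self-adjoint. Then
\begin{equation}\label{eq:state}
\omega^K(A)=\lim_{u\uparrow\beta/2}\frac{\omega^\beta\big(U(-iu,0)\,A\,U(0,iu)\big)}{\omega^\beta\big(U(-iu,iu)\big)},
\end{equation}
understood by analytic continuation, exists and is an equilibrium state for $\tau^K$. Its correlation functions have bounded regular extensions, also for $\beta=\infty$.
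\end{thm}

The state $\omega^{\beta,V}$ of Theorem \ref{thm:main}(i) is $\omega^{K_h}$. It is the functional considered in \cite{Ga}.

\begin{proof}
For real arguments define
\[
W_{A_1\dots A_n}(a,t_1,\dots,t_n,b)=\omega^\beta\big(U(a,t_1)\tau_{t_1}(A_1)U(t_1,t_2)\cdots\tau_{t_n}(A_n)U(t_n,b)\big),
\]
and $W(a,b)=\omega^\beta(U(a,b))=1+O(\lambda)$. The times in \eqref{eq:U} are ordered convex combinations of the end points. By Proposition \ref{prop:time}, these functions therefore extend to regular functions on $\cT_{n+2}$. The following properties are immediate for real arguments, and so they hold for the extensions.
\begin{enumerate}
\item[(a)] $W$ is invariant under a common translation of its arguments. An entry $A_j=1$ may be deleted together with its time.
\item[(b)] For real $t$ we have $W_{A_1\dots A_n}(a,t,b)=W_B(a,0,b)$, where $B=\tau^K_{t_1}(A_1)\cdots\tau^K_{t_n}(A_n)$.
\item[(c)] $\overline{W_A(a,0,b)}=W_{A^*}(\bar b,0,\bar a)$.
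\item[(d)] For real $t$ we have $W_{B,A}(a,0,t,b)-W_{B,A}(a,0,0,b)=\int_0^t\di s\,W_{B,\delta^KA}(a,0,s,b)$.
\end{enumerate}

Let $\cC$ be any polygon from $a$ through $z_1,\dots,z_n$ to $b$ along which the imaginary part does not decrease. We claim that
\begin{equation}\label{eq:link}
\frac{W_{A_1\dots A_n}(a,z,b)}{W(a,b)}=\sum_{v\geq0}\frac{i^v}{v!}\int_{\cC^v}\di w\sum_{G\text{ linked}}\pm F_G.
\end{equation}
The vertices are the $A_j$ at the times $z_j$ and $v$ copies of $K$ at the times $w_i$, all expanded in monomials and ordered along $\cC$. A graph is \emph{linked} if every $K$-vertex is joined by a path to some $A_j$. Indeed, by \eqref{eq:U}, with an entry $1$ inserted at each additional corner of $\cC$, the numerator is the same sum over all graphs. The components that contain no $A_j$ factor out without a sign, because $K$ is even, and they sum to $W_{1\dots1}(a,z,b)=W(a,b)$.

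In a linked graph, choose a spanning forest rooted at the $A_j$ and integrate over the $w_i$ starting from the leaves. The integral of $\jb{w-w'}^{-3/2}$ along a straight line is at most $4$. By Proposition \ref{prop:time}, \eqref{eq:link} is thus bounded uniformly over all polygons with a given number of sides. If some $w_i$ is at distance at least $R$ from all the $z_j$, then some line of the forest has $|\zeta_l|\geq R/v$. That part of the integral is therefore $O(R^{-1/2})$.

\medskip\noindent$\bullet$ \textbf{Case $\beta<\infty$.} Let $\Omega_{A_1\dots A_n}(z)$ be \eqref{eq:link} with $b=a+i\beta$. Rotating the vertices of $U(a,z_1)$ to the end and using (a) shows that every admissible $a$ gives the same value as $a=z_1$. Rotating $A_1$ as well gives \eqref{eq:KMS}. We denote by $\cC_z$ the polygon with corners $z_1,\dots,z_n,z_1+i\beta$.

\medskip\noindent$\bullet$ \textbf{Case $\beta=\infty$.} Let $\cC_z$ be the polygon with corners $z_1-i\infty,z_1,\dots,z_n,z_n+i\infty$, and let $\Omega_{A_1\dots A_n}(z)$ be the right side of \eqref{eq:link} along $\cC_z$. For finite $a$ and $b$, choose $\cC$ to begin and end horizontally and to follow $\cC_z$ in between. By the $O(R^{-1/2})$ bound, \eqref{eq:link} tends to $\Omega_{A_1\dots A_n}(z)$ as $\Im a\to-\infty$ and $\Im b\to\infty$. The convergence is locally uniform in $z$ and uniform in $\Re a$ and $\Re b$.

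\medskip
In both cases $\Omega$ is bounded, regular and translation invariant, and $\omega^K(A)=\Omega_A(0)$. By (b), the functions $\Omega$ extend the correlation functions of $\omega^K$. By (c), $\omega^K$ is Hermitian. By (d), $\partial_t\omega^K(B\tau_t^K(A))|_{t=0}=\omega^K(B\,\delta^KA)$, and the choice $B=1$ gives $\omega^K\circ\delta^K=0$. Finally, $\omega^K=\omega^\beta+O(\lambda)$ is normalized. Like $W_A$, it vanishes for $A$ in the ideal
\[
\fN=\{A\in\fA:\ \omega^\beta(XAY)=0\ \text{ for all }X,Y\in\fA\}.
\]
By Lemma \ref{lem:pos}, these properties imply positivity and, for $\beta=\infty$, the ground state inequality.
\end{proof}

\section{Adiabatic Limit}\label{sec:lim}
Let $h_\nu$ be a van Hove sequence: $0\leq h_\nu\leq1$, with $h_\nu=1$ for $|\bx|<\nu$ and $h_\nu=0$ for $|\bx|>\nu+1$. We let $K_\nu=K'_{h_\nu}$, with no further condition on the sequence. If each derivative of $h_\nu$ is bounded uniformly in $\nu$, we also allow $K_\nu=K_{h_\nu}$.

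Choose $\varphi\in C_0^\infty(\R^3,\R)$ with $\sum_{\bx\in\Z^3}\varphi(\cdot-\bx)=1$. Inserting this partition of unity in $\dot V_{h_\nu}$ and translating each piece back to the origin, we obtain
\begin{equation}\label{eq:loc}
K_\nu=\sum_{\bx\in\Z^3}\tau_{0,\bx}(K_{\nu,\bx}).
\end{equation}
By Lemma \ref{lem:gen}, the $K_{\nu,\bx}$ are supported in a fixed compact set, grow at most polynomially in $\bx$, and for fixed $\bx$ are independent of $\nu$ when $\nu$ is large.

Expand $\tau_t^{K_\nu}(A)$ in iterated commutators. By locality, only finitely many $\bx$ contribute at a given order. Each coefficient of $\tau_t^{K_\nu}(A)$ is therefore eventually independent of $\nu$, and this defines the dynamics for $h=1$. The same holds for $\delta^{K_\nu}A$ and, by \eqref{eq:wick}, for the observables $R_{V_{h_\nu}}(F)$. It remains to study $\omega^{K_\nu}(A)$ for fixed $A$.

\subsection{KMS States and the Massive Ground State}
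\begin{prop}\label{prop:space}
Let $m>0$ or $\beta<\infty$. For every $N$,
\[
|F_G(z,\bx)|\leq C_N\jb{\Re\zeta}^N\jb{\Im\zeta}^{-N}\jb{\bxi}^{-N}\qquad(z\in\cT_n),
\]
uniformly for $A_1,\dots,A_n$ in bounded sets.
\end{prop}
\begin{proof}
See Appendix \ref{app:est}.
\end{proof}

\begin{thm}\label{thm:lim}
Let $m>0$ or $\beta<\infty$. The truncated functions of $\omega^\beta$, with one vertex at the origin, are integrable over the positions and the ordered imaginary times of the other vertices. At each order $\omega^{K_\nu}$ converges, and the limit is the same for all sequences $K_\nu$ as above. It is an equilibrium state for the dynamics with $h=1$, and its correlation functions have polynomially bounded regular extensions.
\end{thm}
\begin{proof}
In a connected graph, the distance between any two vertices is at most $\sum_l(|\zeta_l|+|\bxi_l|)$. The first claim thus follows from Proposition \ref{prop:space}.

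Insert \eqref{eq:loc} in the expansion \eqref{eq:link} of $\Omega_{A_1\dots A_n}(z)$ along $\cC_z$, and fix the order in $\lambda$. Finitely many graphs occur. Constant terms of $K_{\nu,\bx}$ do not contribute, since they are isolated vertices. Each $K$-vertex $(w_i,\bx_i)$ is joined by a path to one of the points $(z_j,0)$, so
\[
|\Re w_i|\leq|z|,\qquad|\Im w_i|+|\bx_i|\leq|z|+\sum_l\big(\Im\zeta_l+|\bxi_l|\big).
\]
By Lemma \ref{lem:gen} and Proposition \ref{prop:space} with $N$ large, the integrand is at most
\[
C\jb{z}^{2N}\prod_{i=1}^v\jb{w_i}^{-2}\jb{\bx_i}^{-4},
\]
uniformly in $\nu$. The terms with all $|\bx_i|\leq R$ are eventually equal to their values for $h=1$, and the others contribute at most $C\jb{z}^{2N}/R$. Hence $\Omega_{A_1\dots A_n}$ converges locally uniformly on $\cT_n$ to a polynomially bounded regular function, which does not depend on the sequence. The identity \eqref{eq:KMS} and the hypotheses of Lemma \ref{lem:pos} pass to the limit.
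\end{proof}

\subsection{The Massless Ground State}
For $m=0$ and $\beta=\infty$ the matrix $\vartheta(H(\bp))$ is discontinuous at $\bp=0$, and the outcome depends on the interaction.

\begin{thm}\label{thm:vac}
Let $m=0$ and $\beta=\infty$.
\begin{enumerate}
\item[(a)] Let $\LI=(\opsi\slashed P\psi)^\kappa$ with $|P(\bx)|^\kappa\leq C\jb{\bx}^{-1}$. If $\kappa\geq2$, let the derivatives of $P$ be bounded. Then $\omega^{K_\nu}$ converges at each order to a ground state.
\item[(b)] Let $\LI=\opsi\psi$ and $A=\int g\,\wick{\opsi\psi}$, where $g$ is a test function with $\int g=1$. The coefficient of $\lambda^5$ in $\omega^{K_\nu}(R_{V_{h_\nu}}(A))$ is asymptotic to a nonzero multiple of $\nu^2$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{app:vac}.
\end{proof}

\begin{rem}\label{rem:vac}
For $\kappa=1$, part (a) is the statement sketched in \cite[Remark 4.1]{Ga}. That remark also asserts convergence for $\kappa\geq2$ without decay of $P$, by counting lines. We neither prove nor claim this. Beyond first order $K$ contains bilinear terms, and the answer depends on how they are renormalized. Indeed, add the mass counterterm $b\lambda^2\int\chi^2h^2\,\opsi\psi$ to $V$. The coefficient of $\lambda^{10}$ becomes a polynomial in $b$ of degree five, whose leading coefficient diverges by (b). So the limit exists for at most five values of $b$. The role of mass normalization in massless adiabatic limits is studied in \cite{Duch}.
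\end{rem}

\appendix
\section{Proof of Propositions \ref{prop:time} and \ref{prop:space}}\label{app:est}
We first bound the size of the integrand $a_G$. All constants are uniform for $A_1,\dots,A_n$ in bounded sets.

For $\beta<\infty$, \eqref{eq:H} gives $c(i\beta-\zeta,-\bp)^T=c(\zeta,\bp)$. A rotation therefore leaves the integrand of $F_G$ unchanged, up to the substitution $\bp_l\to-\bp_l$ on the lines of the rotated vertex. It also preserves the crossings of the pairing. The points $\Im z_j$ divide a circle of length $\beta$ into $n$ arcs, and one of these has length at least $\beta/n$. After some rotations we may thus assume that
\[
0\leq\Im\zeta_l\leq\beta-\beta/n\quad\text{for all }l.
\]

Put $E_l=E(\bp_l)$, and let $\Pi_\pm=\frac12(1\pm H/E)$ be the spectral projections of $H$. Then
\begin{equation}\label{eq:spec}
a_G(\zeta,\bp)=\sum_{\sigma\in\{\pm\}^L}\hat f(k)\cdot\bigotimes_le^{i\sigma_l\zeta_lE_l}\,\vartheta(\sigma_lE_l)\,\Pi_{\sigma_l}(\bp_l),\qquad k_l=(\sigma_lE_l,\bp_l).
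\end{equation}
Here $\hat f(k)$ is $\hat f_1\otimes\dots\otimes\hat f_n$, evaluated with momentum $k_l$ at the source of $l$ and $-k_l$ at its range. For $\sigma_l=+$, the scalar factor of the line has modulus at most $e^{-E_l\Im\zeta_l}$. For $\sigma_l=-$, its modulus is at most $e^{-\beta E_l/n}$, and it vanishes if $\beta=\infty$. We claim that
\begin{equation}\label{eq:cone}
|\partial^\alpha\hat f(k)|\prod_{\sigma_l=-}e^{-\beta E_l/n}\leq C_{\alpha,N}\jb{\bp}^{-N}.
\end{equation}

Take any $k\in\overline V_+^{\,L}\setminus\{0\}$, and let $j$ be the first vertex that meets a line with $k_l\neq0$. It is the source of every such line that it meets, so the argument of $\hat f_j$ is a nonzero point of a product of forward cones. By \eqref{eq:bdd}, $\hat f_j$ and its derivatives decrease rapidly on a conic neighbourhood of $k$, while the other factors grow polynomially. By compactness, there is $\eta>0$ such that $\partial^\alpha\hat f$ decreases rapidly on the set where $\operatorname{dist}(k,\overline V_+^{\,L})\leq\eta|k|$. If the point $k$ of \eqref{eq:spec} lies outside this set, then
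\[
\eta|k|\leq\sum_{\sigma_l=-}|k_l|\leq2\sum_{\sigma_l=-}E_l,
\]
and the exponentials in \eqref{eq:cone} supply the decay. This proves the claim. Consequently
\begin{equation}\label{eq:size}
|a_G(\zeta,\bp)|\leq C_N\jb{\bp}^{-N}e^{-m\sum_l\Im\zeta_l}\qquad\text{for all }z\in\cT_n.
\end{equation}
For $\beta<\infty$ the last factor costs nothing, since it is bounded below.

\begin{proof}[Proof of Proposition \ref{prop:time}]
The integrand $a_G$ is entire in $z$, so \eqref{eq:size} shows that $F_G$ is regular. Invariance under rotations was shown above. For the decay we use the following bound, valid for $\Im\zeta\geq0$ and $E=\sqrt{\varrho^2+m^2}$:
\begin{equation}\label{eq:disp}
\Big|\int_0^\infty\di\varrho\,\varrho^2e^{i\zeta E}\phi(\varrho)\Big|\leq C\jb{\zeta}^{-3/2}\max_{j\leq2}\sup_\varrho\jb{\varrho}^4|\phi^{(j)}(\varrho)|.
\end{equation}
It is trivial for $|\zeta|\leq1$. Otherwise, split the integral smoothly at $\varrho_0=|\zeta|^{-1/2}$. The inner part is $O(\varrho_0^3)$. In the outer part, integrate by parts twice using $e^{i\zeta E}=\frac{E}{i\zeta\varrho}\partial_\varrho e^{i\zeta E}$. This gives $O(|\zeta|^{-2}\int_{\varrho_0}^\infty\varrho^{-2}\di\varrho)=O(|\zeta|^{-3/2})$.

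Now use polar coordinates for each $\bp_l$ in \eqref{eq:spec}. Separate the factor $e^{i\zeta_lE_l}$ if $\sigma_l=+$, and $e^{-iE_l\Re\zeta_l}$ if $\sigma_l=-$. By \eqref{eq:cone}, the remaining function and its radial derivatives decrease rapidly, uniformly in $z$. Apply \eqref{eq:disp} in each radial variable. Rotations and lines with $\sigma_l=-$ occur only for $\beta<\infty$, where $\jb{\Re\zeta_l}$ and $\jb{\zeta_l}$ are comparable, so the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:space}]
For $0\leq\Im\zeta\leq\beta$ we have
\begin{equation}\label{eq:smooth}
\|\partial_\bp^\alpha c(\zeta,\bp)\|\leq C_\alpha\jb{\zeta}^{|\alpha|}.
\end{equation}
If $m>0$ or $|\bp|\geq1$, this follows from $c=\sum_\pm e^{\pm i\zeta E}\vartheta(\pm E)\Pi_\pm$. In that region all derivatives of $E$ and $\Pi_\pm$ are bounded, and $|e^{i\zeta s}\vartheta^{(j)}(s)|\leq C_j$ for $s\neq0$. In the remaining case $\beta<\infty$ and $|\bp|\leq1$, and we write
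\[
c=e^{iH\Re\zeta}\cdot e^{-H\Im\zeta}(1+e^{-\beta H})^{-1}.
\]
The first factor obeys \eqref{eq:smooth} by Duhamel's formula. The second is a smooth function of $(\Im\zeta,\bp)$ on a compact set.

The kernels in \eqref{eq:a} have compact support and finite order, and $\partial_\zeta c=iHc$. So \eqref{eq:smooth} gives an $M$ such that
\begin{equation}\label{eq:der}
|\partial_\bp^\alpha a_G(\zeta,\bp)|\leq C_\alpha\jb{\zeta}^{|\alpha|}\jb{\bp}^M.
\end{equation}
Since $m>0$ or $\Im\zeta$ is bounded, \eqref{eq:size} shows that $a_G$ decreases rapidly in both $\bp$ and $\Im\zeta$. This settles the case $|\bxi|\leq1$.

For $|\bxi|>1$, put $\bq=\pi\bxi/|\bxi|^2$ and $(Da)(\bp)=\frac12\big(a(\bp)-a(\bp+\bq)\big)$. The shift by $\bq$ reverses the sign of $e^{-i\bp\bxi}$. We may therefore replace $a_G$ by $D^{2N}a_G$ in \eqref{eq:F}. From \eqref{eq:der} and \eqref{eq:size} respectively,
\[
|D^{2N}a_G|\leq C|\bxi|^{-2N}\jb{\zeta}^{2N}\jb{\bp}^M,\qquad|D^{2N}a_G|\leq C\jb{\Im\zeta}^{-4N}\jb{\bp}^{-M-8L}.
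\]
The geometric mean of these two bounds is at most $C|\bxi|^{-N}\jb{\Re\zeta}^N\jb{\Im\zeta}^{-N}\jb{\bp}^{-4L}$. Integration over $\bp\in\R^{3L}$ completes the proof.
\end{proof}

\section{Technical Lemmata}\label{app:lem}
\begin{lem}\label{lem:gen}
The $K_{\nu,\bx}$ of \eqref{eq:loc} are supported in a fixed compact set. For fixed $\bx$ and large $\nu$ they equal their value for $h=1$. For each order in $\lambda$ there is a number $s$ such that the coefficients of $\jb{\bx}^{-s}K_{\nu,\bx}$, without their constant terms, form a bounded set. Under the hypotheses of Theorem \ref{thm:vac}(a) one may take $s=-1$.
\end{lem}
\begin{proof}
A coefficient of $K_{\nu,\bx}$ is a sum of monomials \eqref{eq:wick}, with the coupling functions translated by $-\bx$. The function $g_0$ contains the factor $\dot\chi\varphi$, and the other $g_i$ vanish for $t<-2\epsilon$. By the support property of $\mathsf r$, only their values on a fixed compact set $\mathcal D$ matter. This proves the first two claims.

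On compact sets $\mathsf r$ has a finite order $M$. Using the variables $y_0$ and $y_i-y_0$, we see that the kernel $f$ of \eqref{eq:wick} satisfies
\begin{equation}\label{eq:ker}
|\hat f(k)|\leq C\jb{k}^M\|g_0\|_\infty\prod_{i\geq1}\|g_i\|_{C^M(\mathcal D)}\leq C\jb{k}^M\jb{\bx}^s.
\end{equation}
In these variables, the time $y_0^0$ enters the Fourier phase only through $e^{-iQy_0^0}$, where $Q$ is the sum of the energy components of $k$. Integrating by parts $N$ times in $y_0^0$ gains a factor $\jb{Q}^{-N}$. It does not change $s$, because $h$ and $P$ are independent of time. On a conic neighbourhood of $(\overline V_+^{\,d}\cup\overline V_-^{\,d})\setminus\{0\}$ we have $|k|\leq C|Q|$, which gives \eqref{eq:bdd} for $\alpha=0$. Derivatives of $\hat f$ only multiply the $g_i$ by monomials in $y_i$.

For $\kappa=1$, \eqref{eq:ker} holds with $M=0$, so that no derivative of $P$ is needed. In that case $\hat f$ is a sum of integrals
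\[
\int\overline{(S_{\rm ret}\,g)^ie}\;g_0\,(S_{\rm ret}\,g)^je'.
\]
Here $e,e'$ are plane waves, $g$ is the matrix-valued coupling function, which may be restricted to $\mathcal D$, and $S_{\rm ret}$ is the retarded Green operator. The latter is bounded on $L^2$ of a time slab, because $e^{-itH}$ is unitary.

Under the hypotheses of Theorem \ref{thm:vac}(a), $\|g_0\|_\infty\leq C\jb{\bx}^{-1}$ and the other norms in \eqref{eq:ker} are bounded.
\end{proof}

Positivity of formal series is not preserved by limits, as the example $\nu^{-1}-\lambda^2$ shows. The next lemma reduces it to linear conditions, which are preserved. Note that $\fN$ is a $*$-ideal, and that it is stable under $\delta$ because $\omega^\beta\circ\delta=0$. Hence every $\delta^K$ preserves $\fN[[\lambda]]$.

\begin{lem}\label{lem:pos}
Let $\rho=\omega^\beta+O(\lambda)$ be a Hermitian $\C[[\lambda]]$-linear functional that vanishes on $\fN$. Then $\rho(A^*A)\geq0$. Suppose also that $\beta=\infty$ and that $\rho\circ\delta'=0$ for a $*$-derivation $\delta'=\delta+O(\lambda)$ which preserves $\fN[[\lambda]]$. Then $-i\rho(A^*\delta'A)\geq0$.
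\end{lem}
\begin{proof}
We first show that $\omega^\beta(A^*A)>0$ for $A\in\fA\setminus\fN$. Monomials of different degrees are orthogonal, so let $A$ be a monomial with kernel $f$. Then
\begin{equation}\label{eq:norm}
\omega^\beta(A^*A)=d!\int\frac{\di\bp}{(2\pi)^{3d}}\,T^*\Big(\bigotimes_j\vartheta(H(\bp_j))\Big)T,\qquad T(\bp)=\int\di y\,\Big(\bigotimes_je^{-i\bp_j\by_j+iy_j^0H(\bp_j)}\Big)f(y),
\end{equation}
and $T$ is entire. Suppose that the integral vanishes. For $\beta<\infty$ we get $T=0$ at once. For $\beta=\infty$ we get $\bigotimes_j(E(\bp_j)+H(\bp_j))\,T=0$. Now let $w$ be an entire function on $\C^3$ with $Ew=-Hw$ on $\R^3$. Then $w=0$, since $E$ has branch points and so is not a quotient of entire functions. Applying this to one variable at a time gives $T=0$ again. By \eqref{eq:a} and \eqref{eq:H}, the kernel $f$ enters any graph only through $T(\pm\bp_1,\dots,\pm\bp_d)$. Thus $A\in\fN$.

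Let $A=\sum_j\lambda^jA_j$. Deleting the coefficients that lie in $\fN$ does not change $\rho(A^*A)$. If none remains, this series is zero. Otherwise it is a real series with leading term $\lambda^{2j}\omega^\beta(A_j^*A_j)$, where $A_j$ is the first remaining coefficient. That term is positive, so the series has a real square root.

The series $-i\rho(A^*\delta'A)$ is real, because $\rho(\delta'(A^*A))=0$. It does not change when constants or elements of $\fN$ are subtracted from the $A_j$. So either it is zero, or we may assume that the first coefficient $A_j$ has no constant term and is not in $\fN$. The leading coefficient is then $-i\omega^\beta(A_j^*\delta A_j)$. This is a sum of integrals \eqref{eq:norm} with the extra factor $E(\bp_1)+\dots+E(\bp_d)$, and hence is positive.
\end{proof}

\section{Proof of Theorem \ref{thm:vac}}\label{app:vac}
Here $m=0$ and $\beta=\infty$. By \eqref{eq:link} and \eqref{eq:loc}, $\omega^{K_\nu}(A)$ is a sum over connected graphs. The vertex $A$ lies at the origin, and $v$ further vertices lie at times $iu_j$ and sites $\bx_j$. Put $X_j=(u_j,\bx_j)$. We claim that, for a numbering of the vertices which depends on $G$,
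\begin{equation}\label{eq:cycle}
|F_G|\leq C\prod_{j=0}^v\jb{X_j-X_{j+1}}^{-3},\qquad X_0=X_{v+1}=0,
\end{equation}
uniformly on bounded sets. By \eqref{eq:spec}, \eqref{eq:cone} and the homogeneity of $E$ and $\Pi_+$,
\[
|\partial_\bp^\alpha a_G|\leq C_\alpha\prod_l|\bp_l|^{-|\alpha_l|}\jb{\bp_l}^{-4}e^{-|\bp_l||\zeta_l|/2}.
\]
Use a dyadic partition of unity to localize each $|\bp_l|$ near some $\varrho_l\in2^\Z$, and integrate by parts with $\prod_l(1-\varrho_l^2\Delta_{\bp_l})^2$. The localized integral is at most $C\prod_l\varrho_l^3\big(1+\varrho_l\jb{(\zeta_l,\bxi_l)}\big)^{-4}$. Summation over the $\varrho_l$ gives $|F_G|\leq C\prod_l\jb{(\zeta_l,\bxi_l)}^{-3}$.

The $K$-vertices have even degree, hence so does $A$, and $G$ has an Euler circuit. Follow it and skip the vertices already visited, using $\jb{X-X''}\leq\jb{X-X'}\jb{X'-X''}$. This proves \eqref{eq:cycle}.

\medskip\noindent$\bullet$ \textbf{Part (a).} By Lemma \ref{lem:gen}, each $K$-vertex carries a further factor $\jb{\bx_j}^{-1}$. After integration over the $u_j$, we are left with
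\[
\sum_{\bx_1,\dots,\bx_v\in\Z^3}\ \prod_{j=1}^v\jb{\bx_j}^{-1}\prod_{j=0}^v\jb{\bx_j-\bx_{j+1}}^{-2}.
\]
Sum successively over $\bx_1,\dots,\bx_{v-1}$, using $\sum_\bx\jb{\bx'-\bx}^{-2}\jb{\bx}^{-2}\leq C\jb{\bx'}^{-1}$. The result is at most $C\sum_{\bx_v}\jb{\bx_v}^{-4}<\infty$. Dominated convergence and Lemma \ref{lem:pos} give the claim.

\medskip\noindent$\bullet$ \textbf{Part (b).} At order $\lambda^5$ we have $v\leq5$, and $|\bx_j|\leq2\nu$ for large $\nu$. For $1\leq v\leq4$, apply Young's convolution inequality to \eqref{eq:cycle} with exponent $1+1/v\geq5/4$. These terms are at most
\[
C\Big(\sum_{|\bx|\leq4\nu}\int\di u\,\jb{(u,\bx)}^{-15/4}\Big)^v\leq C\nu^{v/4}\leq C\nu.
\]
For $v=5$ the observable enters at order zero. Each $K$-vertex is the first order term $-\int\di^3\bx\,h_\nu(\bx)\tau_{0,\bx}(B)$, where $B=\int\di t\,\dot\chi(t)\wick{\opsi\psi}(t,0)\in\fA$. The connected graphs add up to $5!$ oriented fermion loops, all with the same integral.

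Substitute $X_j\to\nu X_j$, which produces a factor $\nu^{20}$. At distinct imaginary times the two-point function is continuous and homogeneous of degree $-3$. Its time-ordered version is
\[
\mathcal S(X)=\frac{\gamma_E\cdot X}{2\pi^2|X|^4},
\]
where $\gamma_E$ are Hermitian Euclidean Dirac matrices. Since $\int g=\int\dot\chi=1$, a loop multiplied by $\nu^{18}$ converges almost everywhere to the trace of a product of six factors $\mathcal S$. By \eqref{eq:cycle} it is dominated by $C\prod_j|X_j-X_{j+1}|^{-3}$. This function is integrable over $|\bx_j|\leq2$, by Young's inequality with exponent $6/5$.

Let $Z=\R\times\{|\bx|<1\}$. Up to a sign, the coefficient of $\lambda^5$ divided by $\nu^2$ thus tends to
\[
\int_{Z^5}\di X\,\tr\prod_{j=0}^5\mathcal S(X_j-X_{j+1})=-\int_Z\di X\,\tr\mathcal M(X)^*\mathcal M(X),\qquad\mathcal M=\mathcal S*\big(1_Z(\mathcal S*1_Z\mathcal S)\big).
\]
Here we split the product at $X_3$ and used $\mathcal S(X)^*=-\mathcal S(-X)$. Since $\mathcal S$ is a fundamental solution of $\gamma_E\cdot\partial$, we have $(\gamma_E\cdot\partial)^2\mathcal M=\mathcal S$ in $Z$. So $\mathcal M$ does not vanish identically on $Z$, and the limit is not zero.\qed

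\end{document}
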